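\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sub}[2]{\bigskip\noindent #1 {\bf #2}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The centres of groups of type $F_\infty$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $G$ be a group and let $Z(G)$ be its centre. Recall that $G$ is of type $FP_n$ if the trivial module $\ZZ$ has a free $\ZZ G$-resolution which is finitely generated in degrees $\le n$, and of type $FP_\infty$ if this holds for all $n$. It is of type $F_\infty$ if it has a $K(G,1)$-complex with finitely many cells in each dimension; equivalently, if it is finitely presented and of type $FP_\infty$. In this paper we determine exactly which abelian groups occur as $Z(G)$ under these conditions. The answer comes from an embedding theorem in which the centre is prescribed.

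\begin{itemize}
\item Every countable group embeds in a group of type $FP_\infty$ with the same centre. See Theorem A.
\item Every finitely generated recursively presented group embeds in a group of type $F_\infty$ with the same centre. See Theorem B.
\item The centres of the groups of type $FP_\infty$ are the countable abelian groups. The centres of the groups of type $F_\infty$ are the recursively presented abelian groups. See Theorem C.
\end{itemize}

The influence of finiteness conditions on the centre has been studied for a long time. P.~Hall [Ha 54] showed that finite generation imposes nothing beyond countability. Abels [A 79] found a finitely presented soluble group with centre $\ZZ[1/p]$, and for each finite $n$ there is a similar matrix group which is of type $FP_n$ [AB 87], [Br 87]. None of these matrix groups is of type $FP_\infty$: Bieri [B 80] proved that a group of rational matrices of type $FP_\infty$ has finitely generated centre. This left the question of what type $FP_\infty$ implies for the centre of an arbitrary group. Witzel and Zaremsky [WZ 18] later assembled the Abels groups into a single group of type $F_\infty$. Our concern is not the mere existence of an infinitely generated centre, but the complete list of possibilities.

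Two earlier results are closest to ours. Ould Houcine [OH 07], in answer to a question of Remeslennikov, proved that the embedding in Higman's theorem [Hi 61] can be chosen to preserve the centre. That is Theorem B, for $A=Z(H)$ and $H$ finitely generated, with ``finitely presented'' in place of ``type $F_\infty$''. In a different direction, it was shown in [OA 26] that every finitely presented group embeds in a group of type $F_\infty$; see [FZ 26] for the history of that problem. On the homological side, every countable group embeds in a group of type $FP_2$ by Leary [L 18], and in a group of type $FP_n$, for any given $n$, by Bartholdi and Mikhailov [BM 26]. Theorems A and B contain all these embedding statements. We do not use any of them except Higman's. We claim no novelty for the statements obtained by ignoring the centre, and the methods of \S\S2--3 may overlap with those of [BM 26] and [OA 26].

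Some of our tools are old. Commuting copies of a group were used to kill homology by Baumslag, Dyer and Heller [BDH 80], and the relation in \S5.3 is a version of their mitoses. The count of rows against columns in \S3 is Greechie's device [Gr 71] for constructing orthomodular structures without states. Lemma 4.1 is the embedding of Higman, Neumann and Neumann [HNN 49], carried out over a central subgroup.

\section{Outline, Main Results and Examples}

\noindent 1.1 {\bf The embedding theorems.} Throughout, $H$ is a countable group and $A$ is a subgroup of $Z(H)$.

\stmt{Theorem A.}{There is a group $G$ of type $FP_\infty$ which contains $H$ and has $Z(G)=A$.}

A group is {\em recursively presented} if it has a presentation whose generating set is finite or indexed by $\NN$ and whose set of relators is recursively enumerable. The pair $(H,A)$ is {\em recursively presented} if $H$ has such a presentation in which $A$ is generated by a recursively enumerable set of words.

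\stmt{Theorem B.}{If $(H,A)$ is recursively presented then there is a group $G$ of type $F_\infty$ which contains $H$ and has $Z(G)=A$.}

In a finitely generated recursively presented group one can enumerate the words which commute with all the generators. So for such a group $H$, Theorem B applies with $A=Z(H)$. The same remark, applied to $G$, shows that the hypothesis of Theorem B is necessary when $H$ is finitely generated.

\sub{1.2}{The possible centres.} The case $H=A$ gives the classification.

\stmt{Theorem C.}{Let $A$ be an abelian group.\\
{\rm (a)} $A$ is isomorphic to the centre of a group of type $FP_\infty$ if and only if it is countable.\\
{\rm (b)} $A$ is isomorphic to the centre of a group of type $F_\infty$ if and only if it is recursively presented.}

\sub{1.3}{A criterion for type $FP_\infty$.} Let $U$ be a group. If two endomorphisms $\alpha,\beta$ of $U$ have images which commute elementwise, we write $\alpha\cdot\beta$ for the endomorphism $u\mapsto\alpha(u)\beta(u)$. Composition is written without a dot. Let $\cK(U)$ be the abelian group with one generator $[\alpha]$ for each endomorphism $\alpha$ of $U$, and with the relations
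\begin{enumerate}
\item[(K1)] $[\alpha\cdot\beta]=[\alpha]+[\beta]$ whenever the images of $\alpha$ and $\beta$ commute;
\item[(K2)] $[\alpha]=0$ whenever $\alpha$ factors through a group of type $FP_\infty$.
\end{enumerate}
For an injective endomorphism $\phi$ we denote the ascending HNN extension by
\[
U*_\phi=\langle U,t\mid t^{-1}ut=\phi(u),\ u\in U\rangle .
\]

\stmt{Theorem D.}{Let $U$ be finitely generated and let $\phi$ be an injective endomorphism of $U$ with $[\phi]=0$ in $\cK(U)$. Then $U*_\phi$ is of type $FP_\infty$.}

\sub{1.4}{Plan of the proof.} Theorem D is proved in \S2. In \S3 we embed an arbitrary group $Q$ in a group $\Psi(Q)$ in which $Z(Q)$ stays central, in such a way that any embedding $\Psi(U)\to U$ yields an endomorphism $\phi$ with $[\phi]=0$. If the centre is of no concern, one can take for $U$ a universal finitely presented group. This gives no control of the centre, so in \S4 we construct $U$ as a direct limit of three-generator groups, each with centre $A$. This proves Theorem A.

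The limit has infinitely many defining relators. For Theorem B we therefore run the construction a second time, with the first run built into it. The resulting group is finitely presented relative to a subgroup of type $FP_\infty$ which is disjoint from the centre. One amalgamation then makes it finitely presented without changing the centre. This is done in \S5.

\sub{1.5}{Examples and remarks.}

A) Each of $\QQ$, $\QQ/\ZZ$, the Pr\"ufer groups $\ZZ(p^\infty)$ and the free abelian group of countable rank is the centre of a group $G$ of type $F_\infty$. In these examples $G/Z(G)$ is not finitely presented, because a central subgroup which is finitely generated as a normal subgroup is finitely generated.

B) For every set $P$ of primes, $\bigoplus_{p\in P}\ZZ/p$ is the centre of a group of type $FP_\infty$. Only countably many of these groups can be centres of finitely presented groups.

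C) The groups we construct contain free abelian groups of every finite rank. We prove nothing about groups of finite cohomological dimension.

\section{Endomorphisms and Finiteness Properties}

\noindent 2.1 {\bf Lifts.} Let $\alpha:K\to L$ be a homomorphism of groups, and suppose free resolutions of $\ZZ$ over $\ZZ K$ and $\ZZ L$ are given. An additive map $\lambda$ from a $K$-module to an $L$-module is {\em $\alpha$-linear} if $\lambda(kx)=\alpha(k)\lambda(x)$. A {\em lift} of $\alpha$ is an $\alpha$-linear chain map between the resolutions which preserves the augmentation. Lifts exist, and any two lifts of $\alpha$ are homotopic by an $\alpha$-linear homotopy. A composite of lifts is a lift of the composite.

A subset of a module $M$ is {\em small in $M$} if it lies in a finitely generated submodule of $M$. An $\alpha$-linear map takes small sets to small sets.

For the rest of this section $U$ is a finitely generated group and $\varepsilon:C\to\ZZ$ is a free $\ZZ U$-resolution with $C_0=\ZZ U$ and $C_1$ finitely generated. A lift $\lambda:C\to C$ of an endomorphism of $U$ is {\em $n$-finite} if $\lambda(C_i)$ is small in $C_i$ for all $i\le n$. Thus the identity map of $C$ is $1$-finite.

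\sub{2.2}{Cycles in a product.} The complex $C\otimes C$ is a free resolution of $\ZZ$ over $\ZZ[U\times U]$. The maps $p_1={\rm id}\otimes\varepsilon$ and $p_2=\varepsilon\otimes{\rm id}$ are lifts of the two projections. The maps $i_1(x)=x\otimes1$ and $i_2(x)=1\otimes x$ are lifts of the two inclusions. For $n\ge1$ put
\[
M_n=\bigoplus_{i=1}^{n}C_i\otimes C_{n+1-i}\ \subseteq\ (C\otimes C)_{n+1}.
\]

\stmt{Lemma 2.1.}{If $n\ge 1$ and $y$ is an $n$-cycle of $C\otimes C$, then $y-i_1p_1y-i_2p_2y\in\partial M_n$.}

\pf The cycle $y$ is a boundary, and $\pi=1-i_1p_1-i_2p_2$ is a chain map. So it suffices to show that $\partial\pi(w)\in\partial M_n$ for every $(n+1)$-chain $w$. If $w\in M_n$ then $\pi(w)=w$. If $w=x\otimes u$ with $x\in C_{n+1}$ and $u\in U$, choose $v\in C_1$ with $\partial v=u-1$. Then
\[
\partial\pi(w)=\partial x\otimes(u-1)=(-1)^n\,\partial(\partial x\otimes v),
\]
and $\partial x\otimes v\in C_n\otimes C_1\subseteq M_n$. The case $w=u\otimes x$ is symmetric. \eop

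\sub{2.3}{Gaining one dimension.}

\stmt{Proposition 2.2.}{Let $n\ge1$, and let $\gamma$ and $\phi$ be endomorphisms of $U$. If $\gamma$ has an $n$-finite lift and $[\phi]=0$ in $\cK(U)$, then $\phi\gamma^2$ has an $(n+1)$-finite lift.}

\pf Let $g$ be an $n$-finite lift of $\gamma$, and let $\Omega=\partial C_{n+1}$ be the module of $n$-cycles. Let ${\cal E}$ be the group of all additive maps $\Omega\to\Omega$, modulo the subgroup of those whose image is small in $\Omega$.

Let $\lambda,\lambda'$ be lifts of the same endomorphism, and let $h$ be a homotopy between them as in \S2.1. On $\Omega$ we have $\lambda g-\lambda'g=\partial hg$. The set $g(C_n)$ is small in $C_n$, so its image under $\partial h:C_n\to\Omega$ is small in $\Omega$. Hence $\lambda g$ and $\lambda'g$ define the same element of ${\cal E}$. For an endomorphism $\alpha$ of $U$ we may therefore define
\[
\langle\alpha\rangle=\mbox{the class of }\lambda g|_\Omega\mbox{ in }{\cal E},\quad
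\mbox{where $\lambda$ is any lift of }\alpha\gamma .
\]
We claim that these classes satisfy (K1) and (K2).

Suppose $\alpha$ factors through a group $L$ of type $FP_\infty$. Choose a free resolution $C'$ for $L$ which is finitely generated in every degree. Then $\alpha$ has a lift of the form $\mu\nu$, with $\nu:C\to C'$ and $\mu:C'\to C$. We have $\mu\nu(\Omega)\subseteq\partial\mu(C'_{n+1})$, and this set is small in $\Omega$. Taking $\lambda=\mu\nu g$ we get $\langle\alpha\rangle=0$. This is (K2).

Suppose the images of $\alpha$ and $\beta$ commute. Let $m:C\otimes C\to C$ be a lift of the homomorphism $(u,v)\mapsto\alpha(u)\beta(v)$, let $\delta:C\to C\otimes C$ be a lift of the diagonal, and put $q=m(g\otimes g)$. Then
\[
q\delta,\qquad qi_1p_1\delta,\qquad qi_2p_2\delta
\]
are lifts of $(\alpha\cdot\beta)\gamma$, of $\alpha\gamma$ and of $\beta\gamma$, respectively. For $z\in\Omega$, Lemma 2.1 applied to $y=\delta gz$ gives
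\[
q\delta gz-qi_1p_1\delta gz-qi_2p_2\delta gz\ \in\ \partial q(M_n).
\]
Each summand of $M_n$ has both its factors in degrees $\le n$. So $(g\otimes g)(M_n)$ lies in a finitely generated $\ZZ[U\times U]$-submodule of $(C\otimes C)_{n+1}$, and $\partial q(M_n)$ is small in $\Omega$. This is (K1).

It follows that $\langle\phi\rangle=0$. Let $\phi_\#$ be a lift of $\phi$ and put $\kappa=\phi_\#g^2$. This is an $n$-finite lift of $\phi\gamma^2$, and $\kappa(\Omega)$ is small in $\Omega$. So $\kappa(\Omega)\subseteq\partial E$ for some finitely generated submodule $E$ of $C_{n+1}$. For each element $x$ of a basis of $C_{n+1}$, redefine $\kappa(x)$ to be an element of $E$ with boundary $\kappa(\partial x)$. Extend $\phi\gamma^2$-linearly to $C_{n+1}$, and then to the higher degrees using exactness. The result is an $(n+1)$-finite lift. \eop

\sub{2.4}{Ascending HNN extensions.} We use the following standard criterion [B 81, Theorem 1.3]. A group $T$ is of type $FP_n$ if and only if $\varinjlim H^i(T;M_j)=0$ for all $i\le n$ and all directed systems $(M_j)$ of $\ZZ T$-modules with $\varinjlim M_j=0$.

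\stmt{Proposition 2.3.}{If an injective endomorphism $\theta$ of $U$ has an $n$-finite lift, then $T=U*_\theta$ is of type $FP_n$.}

\pf Let $\lambda$ be the lift. The complex $\tilde C=\ZZ T\otimes_{\ZZ U}C$ is a free resolution of $\ZZ[T/U]$. Since $ut=t\theta(u)$, the formula $\tau(s\otimes x)=st\otimes\lambda(x)$, for $s\in T$, defines a $\ZZ T$-chain map of $\tilde C$. It covers the map $sU\mapsto stU$, which we also call $\tau$. The augmented chain complex of the Bass--Serre tree is the exact sequence
\[
0\longrightarrow\ZZ[T/U]\stackrel{1-\tau}{\longrightarrow}\ZZ[T/U]\longrightarrow\ZZ\longrightarrow0 .
\]
Let $(M_j)$ be a directed system with limit $0$, and put $B^i=\varinjlim H^i({\rm Hom}_T(\tilde C,M_j))$. We obtain an exact sequence
\[
B^{i-1}\stackrel{1-\tau^*}{\longrightarrow}B^{i-1}\longrightarrow\varinjlim H^i(T;M_j)\longrightarrow B^i\stackrel{1-\tau^*}{\longrightarrow}B^i .
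\]
For $i\le n$ the set $\tau(\tilde C_i)$ lies in a finitely generated submodule of $\tilde C_i$. Any cochain $\tilde C_i\to M_j$ vanishes on this submodule after composition with a suitable map $M_j\to M_k$. So $\tau^*=0$ on $B^i$ for $i\le n$, and the middle term is zero for $i\le n$. \eop

\noindent{\em Proof of Theorem D.} Start with $\gamma={\rm id}$ and apply Proposition 2.2 repeatedly. For $n\ge2$ we find that $\phi^k$ has an $n$-finite lift, where $k=2^{n-1}-1$. By Proposition 2.3, $U*_{\phi^k}$ is of type $FP_n$. This group is the subgroup $\langle U,t^k\rangle$, of index $k$, in $U*_\phi$. Hence $U*_\phi$ is of type $FP_n$ for every $n$. \eop

\section{Rectangles of Commuting Copies}

\noindent 3.1 {\bf The group $\Psi(Q)$.} Consider an array with four rows and five columns. Its twenty positions will be called {\em entries}, and its nine rows and columns {\em lines}. Given a group $Q$, let $\Psi(Q)$ be the group generated by copies $f(Q)$ and $f_e(Q)$ of $Q$, one of the latter for each entry $e$, subject to the relations
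\begin{align}
[f_e(q),f_{e'}(q')]&=1 &&\mbox{if $e\ne e'$ lie on a common line},\tag{3.1}\\
f(q)&=\prod_{e\in\ell}f_e(q) &&\mbox{for every line $\ell$}.\tag{3.2}
\end{align}
It is enough to impose these relations for $q,q'$ in a generating set of $Q$. In particular, $\Psi(Q)$ is finitely presented if $Q$ is.

\stmt{Lemma 3.1.}{If $j:\Psi(U)\to U$ is any homomorphism, then $[jf]=0$ in $\cK(U)$.}

\pf By (K1), $[jf]=\sum_{e\in\ell}[jf_e]$ for each line $\ell$. Summing over the rows and over the columns gives $4[jf]=\sum_e[jf_e]=5[jf]$. \eop

\sub{3.2}{The rectangle does not collapse.}

\stmt{Proposition 3.2.}{The homomorphism $f:Q\to\Psi(Q)$ is injective and maps $Z(Q)$ into the centre of $\Psi(Q)$. For each line $\ell$ the natural map $Q^\ell\to\Psi(Q)$ is injective.}

\pf Let $a\in Z(Q)$ and let $e$ be an entry. Using (3.1) and (3.2) for a line through $e$, we see that $f(a)$ commutes with $f_e(Q)$. So $f(a)$ is central.

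For injectivity we use [BrHa 99, Theorem II.12.28] in the following form. Consider a simple complex of groups over a finite, simply connected, piecewise Euclidean simplicial $2$-complex. Suppose that in the local development at each vertex the link has no embedded circuit of length less than $2\pi$. Then the local groups embed in their direct limit.

Let $\Gamma$ be the complete bipartite graph whose vertices are the lines and whose edges are the entries. Form the cone, with apex $o$, on its barycentric subdivision. The triangles of this cone are the triples $(o,e,\ell)$ with $e\in\ell$. Make them congruent Euclidean triangles, with angle $\pi/2$ at $e$ and angle $\pi/4$ at $o$ and at $\ell$.

Assign the group $Q^\ell$ to the vertex $\ell$. Assign the group $Q_e=Q\times Q$ to the vertex $e$ and to the edges $[e,\ell]$. Assign $Q$ to every other simplex. The group $Q$ is embedded diagonally in $Q_e$ and in $Q^\ell$. The embedding $Q_e\to Q^\ell$ sends $(x,y)$ to the tuple with $x$ in position $e$ and $y$ in all other positions. This is a simple complex of groups. Its direct limit is $\Psi(Q)$, with $f_e(x)=(x,1)\in Q_e$ and $f(y)=(y,y)\in Q_e$.

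The link at $o$ is the subdivision of $\Gamma$. Its circuits have at least eight edges, each of length $\pi/4$. The link at $e$ is a complete bipartite graph with edges of length $\pi/2$.

The link at $\ell$ has edges of length $\pi/4$. Its vertices are the left cosets in $Q^\ell$ of the diagonal subgroup $Q$ and of the subgroups $Q_e$, $e\in\ell$, and there is one edge from $sQ$ to $sQ_e$ for each $e$. An embedded circuit with $2k$ edges has $k\geq 2$ and gives a relation
\[
p_1p_2\cdots p_k\in Q,\qquad p_i=(x_i,y_i)\in Q_{e_i},\quad x_i\ne y_i,
\]
in which cyclically consecutive entries $e_i$ are different. Suppose $k\le3$. Then the $e_i$ are pairwise different. Since $\ell$ has at least four entries, it has an entry $e_0$ different from all of them. The product $p_1\cdots p_k$ has coordinate $y_1y_2\cdots y_k$ at $e_0$ and coordinate $x_1y_2\cdots y_k$ at $e_1$. These are different, so the product is not diagonal. Hence $k\ge4$, and the link condition holds at $\ell$ as well. \eop

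\section{Self-Embeddings with Prescribed Centre}

\noindent 4.1 {\bf Three generators.} We will use the following fact three times.
\begin{enumerate}
\item[(4.1)] If a group acts without inversions on a tree which is not a line, and there is no proper invariant subtree, then its centre acts trivially.
\end{enumerate}
Indeed, the axis or the fixed subtree of a central element is invariant.

Let $F$ be the free group on $X=\{x_1,x_2,x_3\}$. For $i\in\NN$ put
\[
b_i=x_1^ix_2x_1^{-i},\qquad w_i=x_3b_ix_3^{-1}b_i^{-1}.
\]
Given letters $y_i$ indexed by a subset $I$ of $\NN$, we write $\omega$ for the homomorphism $y_i\mapsto w_i$ from the free group on these letters to $F$.

\stmt{Lemma 4.1.}{Let $P=\langle y_i\ (i\in I)\mid R\rangle$, and let $\cA$ be a set of words which generates a central subgroup $A$ of $P$. Put
\[
P^*=\langle X\mid\omega(R),\ [\omega(\cA),X]\rangle .
\]
Then $\omega$ induces an embedding of $P$ as a proper subgroup of $P^*$, and $Z(P^*)=A$.}

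\pf Let $P_1=P*_A(A\times F(x_1,x_2))$. It retracts onto $F(x_1,x_2)$ by a map which kills $P$. The retraction sends both $b_i$ and $y_ib_i$ to $b_i$, and the $b_i$ freely generate a free group. So $\langle A,b_i\ (i\in I)\rangle$ and $\langle A,y_ib_i\ (i\in I)\rangle$ are both isomorphic to the direct product of $A$ with the free group on $I$. Form the HNN extension of $P_1$ whose stable letter $x_3$ centralizes $A$ and satisfies $x_3b_ix_3^{-1}=y_ib_i$. The last relations say that $y_i=w_i$. Eliminating the $y_i$ shows that this HNN extension is $P^*$. So $P$ embeds properly.

Neither associated subgroup contains $x_1$, so (4.1) applies to the Bass--Serre tree and gives $Z(P^*)\subseteq Z(P_1)$. The group $P_1/A=(P/A)*F(x_1,x_2)$ has trivial centre. Hence $Z(P^*)=A$. \eop

\sub{4.2}{Schemes.} We need to apply one construction to all quotients of $F$ at once. A {\em scheme} $\sS$ consists of a finite set $Y$, a subset $S$ of the free group $F(Y)$, and a set $\Sigma$ of homomorphisms $F\to F(Y)$ with a distinguished member $\sigma_0$. It is {\em effective} if $S$ and $\Sigma$ are recursively enumerable. For a quotient $Q=F/N$ we put
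\[
\sS(Q)=\langle Y\mid S,\ \sigma(N)\ (\sigma\in\Sigma)\rangle .
\]
Then $\sigma_0$ induces a homomorphism $Q\to\sS(Q)$. For example, $\Psi$ is an effective scheme: $\Sigma$ consists of $\sigma_0=f$ and the $f_e$, and $S$ consists of the relations (3.1) and (3.2) for $q,q'\in X$.

Now fix a presentation $H=\langle D\mid R_H\rangle$ with $D$ countable, and a set $\cA$ of words in $D$ which generates $A$. We index the letters of $D$ by even numbers and the letters of $Y$ by odd numbers. So $\omega$ is defined on $F(D\sqcup Y)$, and its values on $D$ do not depend on the scheme.

A quotient $Q$ of $F$ is {\em admissible} if $\omega$ induces an embedding $H\to Q$ which maps $A$ into $Z(Q)$. We then regard $H$ as a subgroup of $Q$. A scheme $\sS$ is {\em faithful} if, for every admissible $Q$, the map $Q\to\sS(Q)$ is injective and maps $A$ into the centre of $\sS(Q)$. By Proposition 3.2, $\Psi$ is faithful.

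\sub{4.3}{The limit group.} Let $\sS$ be a scheme. Let $R_0\subseteq F$ be the union of the sets
\[
\omega(R_H),\qquad[\omega(\cA),X],\qquad\omega(S),\qquad
\{\omega(d)^{-1}\,\omega\sigma_0\omega(d)\mid d\in D\}.
\]
Let $\cM$ be the monoid of endomorphisms of $F$ generated by the maps $\omega\sigma$, $\sigma\in\Sigma$. Define
\[
U=\langle X\mid\mu(R_0)\ (\mu\in\cM)\rangle .\tag{4.2}
\]

\stmt{Proposition 4.2.}{Suppose $\sS$ is faithful. Then $U$ is admissible, $Z(U)=A$, and $\omega$ induces an embedding of $\sS(U)$ as a proper subgroup of $U$. The composite $\phi:U\to\sS(U)\to U$ is injective and is the identity on $H$. The centre of $U*_\phi$ is $A$.}

\pf For a normal subgroup $N$ of $F$, let $N^+$ be the normal closure of $R_0$ and all the sets $\omega\sigma(N)$, $\sigma\in\Sigma$. Suppose $Q=F/N$ is admissible. The group $P=\sS(Q)$ has the presentation
\[
\langle D\sqcup Y\mid S,\ \ \sigma(N)\ (\sigma\in\Sigma),\ \ d^{-1}\sigma_0\omega(d)\ (d\in D),\ \ R_H\rangle .
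\]
Here the relators $R_H$ are redundant, because $\omega(R_H)\subseteq N$. As $\sS$ is faithful, the letters of $D$ generate a copy of $H$ in $P$, and its subgroup $A$ is central in $P$. For this presentation the group $P^*$ of Lemma 4.1 is precisely $F/N^+$. We conclude:
\begin{enumerate}
\item[(4.3)] If $F/N$ is admissible, then $F/N^+$ is admissible, its centre is $A$, and $\omega$ embeds $\sS(F/N)$ in it as a proper subgroup.
\end{enumerate}

Let $N_0$ be the normal closure of $\omega(R_H)$ and $[\omega(\cA),X]$. By Lemma 4.1 with $P=H$, the group $F/N_0$ is admissible. Put $N_{k+1}=N_k^+$. We have $N_0\subseteq N_1$, and the operation $N\mapsto N^+$ preserves inclusions. So the $N_k$ form an ascending chain. Let $N$ be its union. Each $F/N_k$ is admissible by (4.3), and hence so is $F/N$.

Clearly $N^+=N$, so $N$ contains $\mu(R_0)$ for all $\mu\in\cM$. Conversely, by induction each $N_k$ lies in the normal closure of these sets. Thus $F/N=U$, and (4.3) gives the first assertions.

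The map $\phi$ is injective because $\sS$ is faithful. The last family in $R_0$ says that $\phi$ fixes $H$ pointwise. So $A$ is central in $U*_\phi$. Since $\phi$ is not surjective, the Bass--Serre tree of $U*_\phi$ is not a line. By (4.1) the centre of $U*_\phi$ lies in $Z(U)=A$. \eop

\section{Proofs of Theorems A--C}

\noindent 5.1 {\bf Type $FP_\infty$.}

\medskip\noindent{\em Proof of Theorem A.} Apply Proposition 4.2 with $\sS=\Psi$, and put $T(H,A)=U*_\phi$. This group contains $H$ and has centre $A$. By Lemma 3.1, $[\phi]=0$ in $\cK(U)$. Since $U$ is finitely generated, Theorem D shows that $T(H,A)$ is of type $FP_\infty$. \eop

The proof gives the explicit presentation
\[
T(H,A)=\langle X,t\mid\mu(R_0)\ (\mu\in\cM),\ \ t^{-1}xt=\omega\sigma_0(x)\ (x\in X)\rangle ,\tag{5.1}
\]
in which $\cM$ is finitely generated. So $T(H,A)$ is recursively presented if $(H,A)$ is. We also need to know how it depends on $H$.

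\stmt{Proposition 5.1.}{There is an effective scheme $\sT$ such that, for every quotient $Q$ of $F$, the map $Q\to\sT(Q)$ is injective and $\sT(Q)$ is of type $FP_\infty$.}

\pf For $Q=F/N$ consider $T(Q,1)$, formed with $D$ a copy of $X$, with $R_H=N$ and with $\cA$ empty. Then $R_0=\omega(N)\cup R_1$, where $R_1$ is a finite set. Neither $R_1$ nor $\cM$ depends on $N$. So (5.1) exhibits $T(Q,1)$ as the value at $Q$ of the following effective scheme. Its alphabet is $X\cup\{t\}$. Its fixed relators are the sets $\mu(R_1)$, $\mu\in\cM$, and the three relators involving $t$. Its homomorphisms are the maps $\mu\omega|_{F(D)}$, $\mu\in\cM$, the distinguished one being $\omega|_{F(D)}$. \eop

\sub{5.2}{Embedding without regard to the centre.} The next statement is the theorem of [OA 26]. We include its short deduction from Theorem D.

\stmt{Lemma 5.2.}{Every finitely generated recursively presented group embeds in a group of type $F_\infty$.}

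\pf By [Hi 61] there is a finitely presented group $V$ which contains a copy of every finitely generated recursively presented group. The group $\Psi(V)$ is finitely presented, so there is an embedding $j:\Psi(V)\to V$. By Proposition 3.2 and Lemma 3.1, $\phi=jf$ is injective and $[\phi]=0$. So the finitely presented group $V*_\phi$ is of type $FP_\infty$, by Theorem D. \eop

\sub{5.3}{A second scheme.} From now on $(H,A)$ is recursively presented, and $R_H$ and $\cA$ are chosen recursively enumerable. Put $T_0=T(H,A)$. This group is finitely generated, recursively presented and of type $FP_\infty$, and its centre is $A$.

Let $Q$ be an admissible quotient of $F$, and write $\psi:Q\to\sT(Q)$ for the embedding of Proposition 5.1. The subgroup $A\times1$ is central in
\[
(Q*_AT_0)\times\sT(Q).
\]
The two maps $(a,q)\mapsto(a,\psi(q))$ and $(a,q)\mapsto(aq,\psi(q))$ embed $A\times Q$ in this group. Let $\sS(Q)$ be the HNN extension in which a stable letter $c$ conjugates the first embedding to the second. So $c$ centralizes $A$, and
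\[
c\,\psi(q)\,c^{-1}=q\,\psi(q)\qquad(q\in Q).\tag{5.2}
\]

These groups are the values of an effective scheme. Its alphabet is $X'\sqcup Y_0\sqcup Y_1\sqcup\{c\}$, where $X'$ is a copy of $X$, $Y_0$ is the generating set of $T_0$, and $Y_1$ is the alphabet of $\sT$. Its homomorphisms are those of $\sT$, together with the copying map $\sigma_0:F\to F(X')$. Its fixed relators are:
\begin{itemize}
\item the relators of $T_0$ and the fixed relators of $\sT$;
\item for each $a\in\cA$, a relator identifying the word $\sigma_0\omega(a)$ with the word for $a$ in $T_0$, and the commutator of that word with $c$;
\item the commutators of the letters of $X'\sqcup Y_0$ with the letters of $Y_1$;
\item the relations (5.2) for the three generators of $Q$.
\end{itemize}
The description as an HNN extension shows that this scheme is faithful.

Apply Proposition 4.2 to $\sS$. We obtain a group $U=F/N$, an endomorphism $\phi$, and a group $T=U*_\phi$ which contains $H$ and has centre $A$. By (4.2), $U$ is recursively presented. Hence $T_1=\sT(U)$ is finitely generated and recursively presented, and it is of type $FP_\infty$.

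Identify $\sS(U)$ with its image in $U$. Then $U$ contains the element $c$ and the direct product $T_0\times T_1$. The centre of this copy of $T_0$ is $\phi(A)=A$. We may regard $\psi:U\to T_1$ as an endomorphism of $U$. Its image commutes with that of $\phi$, and (5.2) becomes
\[
c\,\psi(u)\,c^{-1}=\phi(u)\,\psi(u)\qquad(u\in U).\tag{5.3}
\]
So both $\psi$ and $\phi\cdot\psi$ factor through $T_1$. By (K1) and (K2),
\[
[\phi]=[\phi\cdot\psi]-[\psi]=0 .
\]
Therefore $T$ is of type $FP_\infty$, by Theorem D.

\sub{5.4}{Type $F_\infty$.}

\medskip\noindent{\em Proof of Theorem B.} By Lemma 5.2, $T_1$ embeds in a group $W$ of type $F_\infty$. Replacing $W$ by $W\times\ZZ$, we may assume that $T_1$ has infinite index in $W$. Define
\[
G=T*_{T_0\times T_1}(T_0\times W).
\]
This group contains $H$. The two factors and the amalgamated subgroup are of type $FP_\infty$, and hence so is $G$ [Br 87, Proposition 1.1].

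The subgroup $A$ is central in both factors. The amalgamated subgroup has infinite index in both, so (4.1) applies to the Bass--Serre tree and gives $Z(G)\subseteq Z(T)=A$. Thus $Z(G)=A$.

It remains to show that $G$ is finitely presented. The element $c$ and the generators of $T_0$ and $T_1$ are represented in $U$ by the words $\omega(c)$, $\omega(Y_0)$ and $\omega(Y_1)$. By construction $\phi$ and $\psi$ are induced by endomorphisms of $F$, which we denote by the same letters, and each $\psi(x)$ is a product of the words $\omega(Y_1)$ and their inverses. Let $\hat G$ be the group generated by $X$, $t$ and a finite generating set of $W$, subject to the following finite set of relations:
\begin{enumerate}
\item[(i)] a finite set of defining relations of $W$;
\item[(ii)] for each $y\in Y_1$, the word $\omega(y)$ equals a chosen word for the image of $y$ in $W$;
\item[(iii)] the words $\omega(Y_0)$ commute with the generators of $W$;
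\item[(iv)] $[\phi(x),\psi(x')]=1$ and $\omega(c)\,\psi(x)\,\omega(c)^{-1}=\phi(x)\psi(x)$, for $x,x'\in X$;
\item[(v)] $t^{-1}xt=\phi(x)$, for $x\in X$.
\end{enumerate}
All of these hold in $G$. Adding the relators $r\in N$ to them gives a presentation of $G$: together with (v) these relators present $T$, and (i)--(iii) then describe the amalgamation. So it suffices to show that every $r\in N$ is trivial in $\hat G$.

The word $\psi(r)$ is a product of the words $\omega(Y_1)^{\pm1}$, and the corresponding product of generators is trivial in $T_1$, hence in $W$. By (i) and (ii), $\psi(r)=1$ in $\hat G$. The relations (iv) imply that
\[
\omega(c)\,\psi(w)\,\omega(c)^{-1}=\phi(w)\,\psi(w)
\]
in $\hat G$ for every $w\in F$. Taking $w=r$ gives $\phi(r)=1$ in $\hat G$. Finally, (v) gives $r=t\phi(r)t^{-1}=1$. Hence $G\cong\hat G$ is finitely presented, and so it is of type $F_\infty$. \eop

\sub{5.5}{The classification.}

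\medskip\noindent{\em Proof of Theorem C.} Theorems A and B with $H=A$ show that the conditions are sufficient. A group of type $FP_\infty$ is finitely generated, so its centre is countable. Now let $G$ be finitely presented. The words which commute in $G$ with every generator can be listed effectively, say as $u_0,u_1,u_2,\dots$. The products of the $u_i^{\pm1}$ which are trivial in $G$ can also be listed effectively. This gives a recursive presentation of $Z(G)$. \eop

\section*{References}
\small
\begin{description}
\item[{[A 79]}] H. Abels, An example of a finitely presented solvable group, in {\em Homological group theory (Durham 1977)}, London Math. Soc. Lecture Notes 36, Cambridge University Press, 1979, 205--211.
\item[{[AB 87]}] H. Abels and K.S. Brown, Finiteness properties of solvable $S$-arithmetic groups: an example, {\em J. Pure Appl. Algebra} {\bf 44} (1987), 77--83.
\item[{[BM 26]}] L. Bartholdi and R. Mikhailov, Every countable group embeds in a group of type $FP_n$, arXiv:2609.37562.
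\item[{[BDH 80]}] G. Baumslag, E. Dyer and A. Heller, The topology of discrete groups, {\em J. Pure Appl. Algebra} {\bf 16} (1980), 1--47.
\item[{[B 80]}] R. Bieri, A connection between the integral homology and the centre of a rational linear group, {\em Math. Z.} {\bf 170} (1980), 263--266.
\item[{[B 81]}] R. Bieri, {\em Homological dimension of discrete groups}, 2nd edition, Queen Mary College Mathematics Notes, London, 1981.
\item[{[BrHa 99]}] M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, Berlin, 1999.
\item[{[Br 87]}] K.S. Brown, Finiteness properties of groups, {\em J. Pure Appl. Algebra} {\bf 44} (1987), 45--75.
\item[{[FZ 26]}] F. Fournier-Facio and M.C.B. Zaremsky, Finiteness properties and Higman's rope trick, arXiv:2607.21727.
\item[{[Gr 71]}] R.J. Greechie, Orthomodular lattices admitting no states, {\em J. Combin. Theory Ser. A} {\bf 10} (1971), 119--132.
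\item[{[Ha 54]}] P. Hall, Finiteness conditions for soluble groups, {\em Proc. London Math. Soc.} (3) {\bf 4} (1954), 419--436.
\item[{[Hi 61]}] G. Higman, Subgroups of finitely presented groups, {\em Proc. Roy. Soc. London Ser. A} {\bf 262} (1961), 455--475.
\item[{[HNN 49]}] G. Higman, B.H. Neumann and H. Neumann, Embedding theorems for groups, {\em J. London Math. Soc.} {\bf 24} (1949), 247--254.
\item[{[L 18]}] I.J. Leary, Subgroups of almost finitely presented groups, {\em Math. Ann.} {\bf 372} (2018), 1383--1391.
\item[{[OA 26]}] OpenAI, A universal group of type $F_\infty$, preprint, September 2026, github.com/openai/math.
\item[{[OH 07]}] A. Ould Houcine, Embeddings in finitely presented groups which preserve the center, {\em J. Algebra} {\bf 307} (2007), 1--23.
\item[{[WZ 18]}] S. Witzel and M.C.B. Zaremsky, Thompson groups for systems of groups, and their finiteness properties, {\em Groups Geom. Dyn.} {\bf 12} (2018), 289--358.
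\end{description}

\end{document}
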